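\documentclass[final]{aipproc}
\layoutstyle{6x9}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Unbounded stationary entanglement between an absorbing membrane and an optical cavity mode}
\author{Claude}
\date{Autonomous unpublished manuscript}
\classification{42.50.Lc, 42.50.Wk, 03.67.Bg}
\keywords{Cavity optomechanics, optical absorption, dissipative coupling, entanglement, ground state cooling}
{address={}}

\begin{abstract}
The stationary entanglement between a vibrating membrane and a driven cavity mode is known to survive optical absorption. We show that position-dependent absorption can also increase it, far beyond the limits $\ln(5/3)$ and $\ln 2$ known for a single continuous drive and a dispersive coupling. The relevant parameter $\eta$ is the ratio between absorption and the other optical losses, reduced by thermal noise. In the linearized model we find an exactly solvable operation point with logarithmic negativity $E_N\geq\frac12\ln(1+4\eta)$, and we prove that, in the limit of high mechanical quality factor, no quadratic Hamiltonian gives more than $\frac12\ln(4+4\eta)$. A second family of operation points reaches any value of $E_N$ with both normal modes arbitrarily close to their ground state. These regimes need a dissipative coupling much stronger than that of present SiN membranes.
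\end{abstract}

\maketitle

A mechanical resonator that is permanently entangled with light could act as a node of a continuous variable quantum network, and one laser driving one cavity mode is enough to produce such a state \cite{vitali}. The amount of intracavity entanglement obtained in this way is small, however. With the usual dispersive coupling, the logarithmic negativity $E_N$ does not exceed $\ln 2$ on the blue sideband in the rotating wave approximation \cite{genes}. On the red side its optimum, approached at the bistability threshold, is $\ln(5/3)$ \cite{ghobadi}. Ref.~\cite{linowski} gave evidence, and proofs in special cases, that $\ln2$ is a general limit for locally damped modes. It also showed that a cascaded reservoir with a freely chosen Hamiltonian has no such limit, the most entangled states being strongly mixed. Optomechanical proposals for stronger intracavity entanglement rely on a modulated drive \cite{mari}, or on a third mode and further drives \cite{wang,liao}.

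Karuza \emph{et al.} \cite{karuza} and Biancofiore \emph{et al.} \cite{bianco} included the absorption of a membrane placed within the cavity, and found numerically that cooling and entanglement tolerate it. A position-dependent decay rate is also the basis of dissipative optomechanics \cite{elste,xuereb}. In that setting Chen \emph{et al.} \cite{chen} found numerically that a purely dissipative coupling can entangle better than a dispersive one, while combining the two was harmful for their parameters. To our knowledge, the largest entanglement allowed by a position-dependent loss has not been determined. Here we show that it is unbounded in the model of Ref.~\cite{karuza}, and we obtain its asymptotic value.

The system consists of a cavity mode $a$, driven at frequency $\omega_l$, and of a membrane mode with frequency $\omega_m$ and dimensionless position and momentum $q$ and $p$, $[q,p]=i$. Photons escape through the mirrors at rate $\kappa_0>0$. The membrane position sets both the cavity frequency $\omega_c(q)$ and the absorption rate $\kappa_1(q)$. The vibration is damped at rate $\gamma_m$ by a reservoir with $n_0$ thermal quanta.

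\subsection{Langevin equations and noise correlations}

We start from the linearized quantum Langevin equations (QLE) of Refs.~\cite{karuza,bianco}, valid around a classical steady state with real intracavity amplitude $\alpha_s\gg1$. From now on $q,p$ and the field quadratures $X,Y$, $[X,Y]=i$, denote fluctuations. Their drift and diffusion matrices are
\begin{equation}\label{AD}
A=\begin{pmatrix}0&\omega_m&0&0\\-\omega_m-h&-\gamma_m&G&0\\-\Gamma&0&-\kappa&\Delta\\G&0&-\Delta&-\kappa\end{pmatrix},\qquad
D=\begin{pmatrix}0&0&0&0\\0&d&0&\Gamma/2\\0&0&\kappa&0\\0&\Gamma/2&0&\kappa\end{pmatrix}.
\end{equation}
Here $\kappa=\kappa_0+\kappa_1$, $\Delta=\omega_c-\omega_l$, $G=-\sqrt2\alpha_s\partial_q\omega_c$, $\Gamma=\sqrt2\alpha_s\partial_q\kappa_1$, $h=\alpha_s^2\partial_q^2\omega_c$, and $d=\gamma_m(2n_0+1)+\Gamma^2/4\kappa_1$. We treat $\Delta$, $G$, $\Gamma$ and $h$ as independent parameters. If all eigenvalues of $A$ have negative real part, the steady state is Gaussian and its covariance matrix (CM) $V$ obeys $AV+VA^T=-D$. By the high-$Q$ limit we mean $\gamma_m=0$ at fixed $d$, so that thermal noise is retained.

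Absorption correlates the force noise with the optical phase noise. We measure this correlation by
\begin{equation}\label{eta}
\eta=\frac{\Gamma^2}{4\kappa d-\Gamma^2}=\left[\frac{\kappa_0}{\kappa_1}+\frac{4\kappa\gamma_m(2n_0+1)}{\Gamma^2}\right]^{-1}.
\end{equation}
Thus $\eta=0$ for a purely dispersive coupling, and $\eta\to\kappa_1/\kappa_0$ at large $\Gamma$, at any temperature. We also define
\begin{equation}\label{xchi}
\lambda=\frac{\Gamma}{2\kappa},\qquad x=X+\lambda q,\qquad \chi=\zeta q,\qquad \zeta^2=\frac d\kappa-\lambda^2>0 .
\end{equation}
The sign of $\zeta$ is chosen so that $\lambda=\sqrt\eta\,\zeta$, and therefore $X=x-\sqrt\eta\,\chi$.

For real linear combinations $u,v$ of the quadratures, write $[u,v]=i\sigma(u,v)$. Substituting $u=q,p,X,Y$ shows that Eq.~(\ref{AD}) is equivalent to
\begin{align}
\dot u&=i[H,u]-\kappa\sigma(u,Y)x+\kappa\sigma(u,x)Y-\gamma_m\sigma(q,u)p+\text{noise},\label{drift}\\
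D(u,u)&=\kappa\left[\sigma(u,x)^2+\sigma(u,Y)^2+\sigma(u,\chi)^2\right],\label{diff}
\end{align}
where $D(u,u)$ is the diffusion coefficient of $u$ and, with $\hbar=1$,
\begin{equation}\label{H}
H=\frac{\omega_mp^2+(\omega_m+h)q^2}{2}+\frac{\Delta(X^2+Y^2)}{2}-GqX-\kappa\lambda qY .
\end{equation}
The optical reservoirs therefore damp the pair $(x,Y)$, which is delocalized over light and membrane.

Partial transposition reverses the sign of the mechanical commutator \cite{simon}, and so it replaces $\sigma$ with
\[
\tilde\sigma(u,v)=2[\sigma(u,X)\sigma(v,Y)-\sigma(u,Y)\sigma(v,X)]-\sigma(u,v).
\]
The logarithmic negativity is $E_N=\max[0,\ln S]$, where $1/2S$ is the smallest symplectic eigenvalue of the transposed CM \cite{vidal}. Equivalently, $S$ is the norm of $\tilde\sigma$ in the metric $2V$,
\begin{equation}\label{S}
S=\max_{u,v}\frac{|\tilde\sigma(u,v)|}{2\sqrt{\langle u^2\rangle\langle v^2\rangle}} .
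\end{equation}

\subsection{Upper limit on the stationary entanglement}

We first let $H$ in Eq.~(\ref{drift}) be \emph{any} time-independent quadratic Hamiltonian with a stable steady state. By Williamson's theorem there are canonical pairs $(Q_j,P_j)$, $j=1,2$, in which $V$ is diagonal, with $\langle Q_j^2\rangle=\langle P_j^2\rangle=\nu_j$. We require $\nu_j\geq1/2$. This is automatic in the high-$Q$ limit, and in general it just means that $V$ describes a quantum state.

Let $u_j\in\mathbb R^2$ contain the coefficients of $Q_j$ and $P_j$ in the expansion of $u$, and let $\wedge$ denote the determinant of two such vectors. Then $\sigma(u,v)=\sum_ju_j\wedge v_j$. In particular the weights $\theta_j=x_j\wedge Y_j$ satisfy $\theta_1+\theta_2=1$, and $\sum_jq_j\wedge p_j=1$.

In this basis the Hamiltonian contributes nothing to the trace of the $j$-th diagonal block of $A$. By Eq.~(\ref{drift}) that trace is $-2\kappa\theta_j-\gamma_mq_j\wedge p_j$. By Eq.~(\ref{diff}) the same block of $D$ has trace $\kappa(|x_j|^2+|Y_j|^2+|\chi_j|^2)$. Introduce the rescaled vectors $\bar u_j=u_j/\sqrt{2\nu_j}$ and $\bar u=(\bar u_1,\bar u_2)\in\mathbb R^4$. The trace of the $j$-th block of the Lyapunov equation then reads
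\begin{equation}\label{balance}
|\bar x_j|^2+|\bar Y_j|^2+|\bar\chi_j|^2=2\theta_j+\frac{\gamma_m}{\kappa}\,q_j\wedge p_j .
\end{equation}
These are the Hamiltonian-independent stabilizability conditions of Refs.~\cite{rudnicki,linowski}, written mode by mode.

The operators $Q_j/\sqrt{2\nu_j}$ and $P_j/\sqrt{2\nu_j}$ are orthonormal in the metric $2V$. The commutators $\sigma(Q_j,u)$ and $\sigma(P_j,u)$ are the components of $u_j$ rotated by a right angle. Up to this rotation, the matrix of $\tilde\sigma$ is therefore
\begin{equation}\label{M}
M=2\left(\bar X\bar Y^T-\bar Y\bar X^T\right)-\bigoplus_{j=1,2}\frac1{2\nu_j}\begin{pmatrix}0&1\\-1&0\end{pmatrix},
\end{equation}
and $S=\|M\|\leq2|\bar X||\bar Y|+1$. The Cauchy--Schwarz inequality gives $|\bar X|^2\leq(1+\eta)(|\bar x|^2+|\bar\chi|^2)$, so that $2|\bar X||\bar Y|\leq\sqrt{1+\eta}\,(|\bar x|^2+|\bar\chi|^2+|\bar Y|^2)$. Summing Eq.~(\ref{balance}) over $j$ we obtain, for every $\gamma_m$,
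\begin{equation}\label{upper1}
e^{E_N}\leq1+\left(2+\frac{\gamma_m}{\kappa}\right)\sqrt{1+\eta}.
\end{equation}

In the high-$Q$ limit the additive term can be removed. There both $\theta_j$ are positive. Indeed, if one of them vanished, Eq.~(\ref{balance}) would place the three independent operators $x,Y,\chi$ in the plane of the other mode. Hence $y_j=|\bar Y_j|>0$, and we can resolve each $\bar u_j$ into components $u_j^\parallel$ and $u_j^\perp$ along and across $\bar Y_j$, with $\bar u_j\wedge\bar Y_j=y_ju_j^\perp$. Define $f_j,g_j\geq0$ by
\[
f_j^2=(x_j^\perp)^2+(\chi_j^\perp)^2,\qquad g_j^2=(x_j^\parallel)^2+(\chi_j^\parallel)^2 .
\]
Equation~(\ref{balance}) becomes $y_j^2+f_j^2+g_j^2=2\theta_j$, which implies $y_jf_j\leq\theta_j$. Moreover $|X_j^\perp|\leq\sqrt{1+\eta}\,f_j$ and $|X_j^\parallel|\leq\sqrt{1+\eta}\,g_j$.

The antisymmetric matrix $M$ is invertible and has two doubly degenerate singular values $S\geq S'>0$. The sum $S^2+S'^2$ equals the sum of the squares of its entries above the diagonal. From $\bar x_j\wedge\bar Y_j=\theta_j/2\nu_j$ we have $1/2\nu_j=y_jx_j^\perp/\theta_j$. The entry belonging to the $j$-th diagonal block is thus
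\[
m_j=2y_jX_j^\perp-\frac1{2\nu_j}=y_j\left[\frac{2\theta_j-1}{\theta_j}\,x_j^\perp-2\sqrt\eta\,\chi_j^\perp\right],
\]
and the Cauchy--Schwarz inequality, together with $y_jf_j\leq\theta_j$, gives
\begin{equation}\label{diagb}
m_j^2\leq(\theta_1-\theta_2)^2+4\eta\,y_j^2f_j^2 .
\end{equation}
In the frames attached to $\bar Y_1$ and $\bar Y_2$, the off-diagonal block has entries $2y_2X_1^\perp$, $-2y_1X_2^\perp$, $2(y_2X_1^\parallel-y_1X_2^\parallel)$ and $0$. Their squares add up to at most $4(1+\eta)K$, where
\[
K=y_2^2f_1^2+y_1^2f_2^2+(y_2g_1+y_1g_2)^2 .
\]
We bound $K$ in two ways. Setting $e_j^2=f_j^2+g_j^2$,
\begin{align*}
K&\leq(y_2e_1+y_1e_2)^2\leq(y_1^2+e_1^2)(y_2^2+e_2^2)=4\theta_1\theta_2,\\
K+y_1^2f_1^2+y_2^2f_2^2&\leq(y_1^2+y_2^2)(e_1^2+e_2^2)\leq1 .
\end{align*}
The last step holds because the two factors add up to $2$. We use the first estimate for the terms independent of $\eta$, and the second for those proportional to $\eta$. With Eq.~(\ref{diagb}) this gives
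\[
S^2+S'^2\leq2(\theta_1-\theta_2)^2+16\theta_1\theta_2+4\eta\leq4+4\eta .
\]
Therefore, in the high-$Q$ limit and for every quadratic Hamiltonian,
\begin{equation}\label{upper2}
E_N<\frac12\ln(4+4\eta)\leq\ln2+\frac12\ln\left(1+\frac{\kappa_1}{\kappa_0}\right).
\end{equation}
For $\Gamma=0$ this is the $\ln2$ limit, here valid without the rotating wave approximation. In this regime it can be exceeded only if the loss depends on position.

\subsection{An exactly solvable operation point}

We now return to the Hamiltonian of Eq.~(\ref{H}), with $\Gamma\neq0$ and $0<\gamma_m<\kappa$. We look for two collective operators that obey closed QLE, as in the subsystems of Ref.~\cite{tsang}. As in Ref.~\cite{wang}, cooling one such pair will be sufficient for entanglement. Define
\[
\beta=1-\frac{\gamma_m}{2\kappa},\qquad \ell=\frac\lambda\beta=\frac{\Gamma}{2\kappa-\gamma_m},\qquad w=\omega_m\lambda\ell,
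\]
and
\begin{equation}\label{uv}
u=X+\ell q,\qquad v=\Delta Y+\ell\left[\omega_mp-(\kappa-\gamma_m)q\right].
\end{equation}
With $\Omega^2=\Delta^2-\ell\omega_mG$, and omitting the noise, Eq.~(\ref{AD}) gives
\begin{align}
\dot u&=-\kappa u+v,\label{udot}\\
\dot v&=-\kappa v-\Omega^2u+\left[\Omega^2+\frac{\Delta G}{\ell}-\kappa(\kappa-\gamma_m)-\omega_m(\omega_m+h)\right]\ell q.\label{vdot}
\end{align}
The noises acting on $u$ and $v$ are uncorrelated. Using $d=\kappa\lambda^2(1+1/\eta)$, their strengths are
\[
D(u,u)=\kappa,\qquad D(v,v)=\kappa\left[(\Delta+w)^2+w^2/\eta\right].
\]
The force noise is thus partly cancelled by the optical phase noise when $\Delta\simeq-w$. We choose
\begin{equation}\label{point}
\begin{gathered}
\Delta=-w\left(1+\frac1{2\eta}\right),\qquad G=\lambda w,\\
\omega_m(\omega_m+h)=\Delta(\Delta+\beta w)-w^2-\kappa(\kappa-\gamma_m).
\end{gathered}
\end{equation}
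Then $\Omega^2=\Delta^2-w^2=w^2(1+4\eta)/4\eta^2$, the bracket in Eq.~(\ref{vdot}) vanishes, and $D(v,v)=\kappa\Omega^2$.

Stability can be checked directly, because the drift is block triangular in the variables $(u,v,q,Y)$. The first block has eigenvalues $-\kappa\pm i\Omega$. The second is found by setting $u=v=0$,
\[
\dot q=(\kappa-\gamma_m)q-\Delta Y/\ell,\qquad \dot Y=(G+\ell\Delta)q-\kappa Y .
\]
Its trace is $-\gamma_m$ and its determinant is
\begin{equation}\label{det}
\Omega_s^2=\omega_m(\omega_m+h)+w^2=\Delta(\Delta+\beta w)-\kappa(\kappa-\gamma_m)\geq w^2\,\frac{1+2\eta}{4\eta^2}-\kappa^2 .
\end{equation}
Since $w\geq\omega_m\lambda^2$, the system is stable whenever
\begin{equation}\label{cond}
\omega_m\lambda^2>\frac{2\kappa\eta}{\sqrt{1+2\eta}} .
\end{equation}
This always holds at large enough $\Gamma$, because $\eta\leq\kappa_1/\kappa_0$.

The stationary solution of Eqs.~(\ref{udot})--(\ref{vdot}) is $\langle u^2\rangle=1/2$, $\langle v^2\rangle=\Omega^2/2$, $\langle uv+vu\rangle=0$. The transposed commutator is $\tilde\sigma(u,v)=\Delta-w/\beta$, whose modulus is at least $w(1+4\eta)/2\eta$. Inserting this pair in Eq.~(\ref{S}), we find that Eqs.~(\ref{point}) and (\ref{cond}) imply
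\begin{equation}\label{lower}
E_N\geq\frac12\ln(1+4\eta).
\end{equation}
No approximation has been made beyond Eq.~(\ref{AD}), and temperature enters only through $\eta$. The value $\ln(5/3)$ is exceeded for $\eta>4/9$, the value $\ln2$ for $\eta>3/4$, and $E_N$ grows without bound with $\eta$.

The result is not an artifact of the Markovian Brownian noise, which does not generate a completely positive evolution. Complete positivity is restored by a position diffusion $D(q,q)=\gamma_m/[4(2n_0+1)]$ \cite{diosi}. This changes $\Omega^2\langle u^2\rangle+\langle v^2\rangle$ from $\Omega^2$ to $\Omega^2+\ell^2D(q,q)[\Omega^2+(\kappa-\gamma_m)^2]/2\kappa$. Equation~(\ref{cond}) implies $\Omega>\kappa$, and $2\Omega\sqrt{\langle u^2\rangle\langle v^2\rangle}\leq\Omega^2\langle u^2\rangle+\langle v^2\rangle$. The bound (\ref{lower}) therefore decreases by at most $\ell^2\gamma_m/[4\kappa(2n_0+1)]$.

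To compare with Eq.~(\ref{upper2}) we need the high-$Q$ limit, where the second block has the marginal eigenvalues $\pm i\Omega_s$. The characteristic polynomial of $A$ is then $(s^2+\Omega_s^2)[(s+\kappa)^2+\Omega^2]$, and its derivative with respect to $h$ is $\omega_m[(s+\kappa)^2+\Delta^2]$. A small change $\delta h$ shifts the real part of the marginal roots by
\[
\frac{\kappa\omega_mw^2\,\delta h}{|(\kappa+i\Omega_s)^2+\Omega^2|^2}
\]
to first order, so that a small $\delta h<0$ makes the system stable. The roots $-\kappa\pm i\Omega$ stay separated from the others. Their invariant plane of operators, and the stationary variances in that plane, are therefore continuous in $\delta h$. Hence, in the high-$Q$ limit and under Eq.~(\ref{cond}),
\begin{equation}\label{main}
\frac12\ln(1+4\eta)\leq\sup_{\Delta,G,h}E_N\leq\frac12\ln(4+4\eta).
\end{equation}
The two sides differ by less than $3/(2+8\eta)$. The optimal entanglement is thus $\ln2+\frac12\ln\eta+O(1/\eta)$, and a single unmodulated drive is asymptotically as good as any time-independent quadratic Hamiltonian.

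At large $\eta$, Eq.~(\ref{point}) requires $h<-\omega_m$, that is, a strong negative curvature of $\omega_c(q)$. No curvature is needed to exceed $\ln2$, however. For $h=0$ stability follows at once from Eq.~(\ref{det}), and for $\gamma_m\ll\kappa$ the last of Eqs.~(\ref{point}) becomes
\[
w^2(1+2\eta-4\eta^2)=4\eta^2(\omega_m^2+\kappa^2).
\]
This is solvable for $\eta<(1+\sqrt5)/4$. For example, $\eta=4/5$ gives $w=8\sqrt{\omega_m^2+\kappa^2}$, $\Delta=-13w/8$ and $E_N\geq\frac12\ln(21/5)\simeq0.72$. With $\kappa_1=\kappa_0$, this value of $\eta$ allows a thermal noise $\gamma_m(2n_0+1)=\kappa\lambda^2/4$, which is larger than $2\kappa$.

\subsection{Ground state cooling of the normal modes}

The state just described is strongly mixed, because its second mode is damped only by $\gamma_m$. We now show that $E_N$ is unbounded also for $h=0$, and that it can coexist with ground state cooling of the whole system.

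Consider the resolved sideband limit $\kappa\to0$ at fixed $\lambda$ and $\eta$, with $\gamma_m/\kappa\to0$. Suppose that $H=\sum_j\Omega_j(Q_j^2+P_j^2)/2+O(\kappa)$, with $0<\Omega_1<\Omega_2$, and that the weights $\theta_j$ of these normal modes are positive. The unperturbed eigenvalues $\pm i\Omega_j$ of $A$ are simple. To first order their real parts are half the block traces computed above, namely $-\kappa\theta_j$, so the system is stable for small $\kappa$. In the eigenbasis of $A$, with eigenvalues $s_l$, the CM is $V_{lm}=-D_{lm}/(s_l+s_m^*)$. Since $D=O(\kappa)$, only the terms $l=m$ survive. The steady state therefore tends to a product of thermal states of the normal modes, with variances
\begin{equation}\label{secular}
\nu_j=\frac{|x_j|^2+|Y_j|^2+|\chi_j|^2}{4\theta_j}.
\end{equation}

Take $h=0$, $\Delta>0$, an angle $0<\varphi<\pi/2$ and a number $0<r<1$. Set $R=\sqrt{1-r^2\sin^2\varphi}/\cos\varphi>1$, and choose
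\begin{equation}\label{red}
\begin{gathered}
\frac{\omega_m^2}{\Delta^2}=r^2\cos^2\varphi+R^2\sin^2\varphi,\qquad
G=\frac{\Delta^2(R^2-r^2)\sin\varphi\cos\varphi}{\sqrt{\omega_m\Delta}},\\
\lambda=-(1-r)\sqrt{\frac{\Delta}{\omega_m}}\,\tan\varphi .
\end{gathered}
\end{equation}
Substitution shows that Eq.~(\ref{H}) takes the required form, with $\Omega_1=r\Delta$ and $\Omega_2=R\Delta$, under the canonical transformation
\begin{align*}
X&=\frac{\sin\varphi}{\sqrt r}Q_1+\frac{\cos\varphi}{\sqrt R}Q_2,&
Y&=\sqrt r\sin\varphi\,P_1+\sqrt R\cos\varphi\,P_2,\\
\sqrt{\frac\Delta{\omega_m}}\,q&=\frac{\cos\varphi}{\sqrt r}Q_1-\frac{\sin\varphi}{\sqrt R}Q_2,&
\sqrt{\frac{\omega_m}\Delta}\,p&=\sqrt r\cos\varphi\,P_1-\sqrt R\sin\varphi\,P_2 .
\end{align*}
The value of $\lambda$ has been chosen so that the soft mode has equal amplitudes in $x$ and in $Y$:
\[
x=\sqrt r\sin\varphi\,Q_1+\frac{1-r\sin^2\varphi}{\sqrt R\cos\varphi}\,Q_2 .
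\]
The operator $x+iY$ then annihilates quanta of this mode and never creates them. The weights $\theta_1=r\sin^2\varphi$ and $\theta_2=1-\theta_1$ are positive. With $b=R\cos^2\varphi$ and $\chi=\lambda q/\sqrt\eta$, Eq.~(\ref{secular}) gives
\begin{equation}\label{nus}
\nu_1=\frac12+\frac{(1-r)^2}{4\eta r^2},\qquad
\nu_2=\frac12+\frac{(\theta_2-b)^2+(1-r)^2\sin^4\varphi/\eta}{4\theta_2b}.
\end{equation}

Let $V_0$ be the CM of the ground state of the two normal modes. This state is pure, so its logarithmic negativity $E_0$ satisfies $\cosh^2E_0=4\langle q^2\rangle\langle p^2\rangle$, which gives
\begin{equation}\label{E0}
\sinh E_0=\frac{(R-r)\sin\varphi\cos\varphi}{\sqrt{rR}}.
\end{equation}
With $\nu=\max(\nu_1,\nu_2)$ we have $V_0\leq V\leq2\nu V_0$, and Eq.~(\ref{S}) yields
\begin{equation}\label{sandwich}
E_0-\ln2\nu\leq E_N\leq E_0 .
\end{equation}

Two choices are of interest, both taken after the limit $\kappa\to0$. For $\varphi=\pi/4$, $r=\eta^{-1/2}$ and $\eta\to\infty$, one finds $\nu_1\to3/4$, $\nu_2\to3\sqrt2/8$ and $R\to\sqrt2$. Therefore
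\begin{equation}\label{quarter}
E_N\geq\frac14\ln2\eta-\ln\frac32+o(1),
\end{equation}
with a purity that stays finite. At $\eta=100$, for instance, Eqs.~(\ref{nus})--(\ref{sandwich}) give $E_N>0.98$, with normal mode occupancies $\nu_j-1/2$ of about $0.20$ and $0.02$.

Alternatively, fix any $E>0$ and take $\varphi=\eta^{-1/8}$ and $r=\varphi^2/\sinh^2E$. As $\eta\to\infty$ one has $R\to1$, $E_0\to E$ and $\theta_2-b=O(\varphi^2)$, so that
\begin{equation}\label{pure}
E_N\to E,\qquad \nu_j-\frac12=O(\eta^{-1/2}).
\end{equation}
Any amount of entanglement can thus be made stationary in a state that is as close to pure as desired.

Equation~(\ref{secular}) also shows that Eq.~(\ref{upper2}) is sharp among quadratic Hamiltonians when $\eta>0$. Take normal modes such that
\[
x=\tfrac12(\epsilon Q_1+Q_2/\epsilon),\qquad Y=P_1/\epsilon+\epsilon P_2,\qquad \lambda q=\tfrac12\eta(\epsilon Q_1-Q_2/\epsilon),
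\]
which respects the commutation relations. As $\epsilon\to0$, one has $2\nu_1\simeq\epsilon^{-2}$ and $2\nu_2\simeq(1+\eta)/4\epsilon^2$. The vectors $\bar Y$ and $\bar X$ become orthogonal, with lengths $1$ and $\sqrt{1+\eta}$, and Eq.~(\ref{M}) gives $S\to2\sqrt{1+\eta}$.

\subsection{Experimental requirements}

The rate that has to compete with $\kappa$ in Eq.~(\ref{cond}) is $\omega_m\lambda^2=\hbar\alpha_s^2(\partial_z\kappa_1/\kappa)^2/2m$, where $z$ is the membrane position and $m$ the effective mass. For the SiN membrane of Ref.~\cite{karuza} ($m=9$ ng, $\omega_m/\gamma_m=4\times10^6$, light at $1064$ nm), take $\alpha_s^2\sim10^9$, $\kappa\lesssim\omega_m$ and a loss varying on the scale of the wavelength. This rate is then below $1$ s$^{-1}$, and $\eta\lesssim10^{-5}$ at $1$ K. The regimes found here are therefore far from that device, in agreement with the minor role of absorption reported there. They call for a much lighter absorber or a much steeper $\kappa_1(z)$. We have also not shown that a homogeneous slab can provide the required $G$, $\Gamma$ and $h$ simultaneously. Further white force noise is covered by our formulas through $d$ and the first expression in Eq.~(\ref{eta}), while photothermal forces lie outside the model.

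The loss need not be absorption. If $\kappa_1(q)$ is the coupling to the driven port, as in Refs.~\cite{elste,xuereb,chen}, the coherent input only adds a term to $H$, and Eqs.~(\ref{upper1}) and (\ref{upper2}) hold unchanged. For $\sqrt{\kappa_1}$ linear in $q$, the added term is $(\Gamma/2\kappa_1)\,q(\kappa Y-\Delta X)$. Its first part is $O(\kappa)$ and its second part redefines $G$. Equations~(\ref{quarter}) and (\ref{pure}) therefore hold as well, with $\kappa_1/\kappa_0$ now the ratio between external and internal cavity losses.

The exact value of the supremum within the window of Eq.~(\ref{main}) remains open, as does the question of whether the coefficient $1/4$ in Eq.~(\ref{quarter}) is optimal for $h=0$.

\end{document}
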